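\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\inn}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the diffusion matrix of a lattice gas with site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
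\maketitle

\begin{abstract}
We consider the exclusion process on $\Z^d$ in a bounded, stationary random field. Faggionato--Martinelli and Quastel showed that its hydrodynamic limit is a nonlinear diffusion equation, with a diffusion matrix $D(m)$ given by a variational formula. This matrix has been expected to be smooth in the density $m$, but it was only known to be continuous on $[0,1]$ and locally H\"older continuous of order $1/2$ in the interior. We prove that $D$ is infinitely differentiable, and in fact of Gevrey class, on the closed interval $[0,1]$. The result holds in every dimension $d\geq1$, at every strength of the disorder, and without any mixing assumption.
\end{abstract}

\section{Introduction}

In the early 1990s, Varadhan \cite{V} and Quastel \cite{Q1} developed the method by which hydrodynamic limits of nongradient particle systems are derived. For a reversible lattice gas, the macroscopic density solves
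\begin{equation}\label{eq:hydro}
\partial_t m=\nabla\cdot\big(D(m)\nabla m\big).
\end{equation}
The \emph{diffusion matrix} $D(m)$ is the value of an infinite-dimensional variational problem, and the problems for two different densities involve mutually singular measures. The regularity of $D$ is therefore a question in its own right. It enters the uniqueness and regularity theory for \eqref{eq:hydro}, as well as the relative entropy method \cite{FUY}.

For translation-invariant systems, much is known. Landim--Olla--Varadhan \cite{LOV} used duality to prove that the self-diffusion coefficient of symmetric simple exclusion is smooth. Bernardin \cite{Be} proved that $D$ is smooth for lattice gases that are reversible under the homogeneous Bernoulli measures. Nagahata \cite{N1,N2} obtained differentiability for generalized exclusion and for mixing Gibbs measures. Giunti--Gu--Mourrat--Nitzschner \cite{GGMN} proved smoothness for continuum systems that are reversible under Poisson measures.

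Here we study the lattice gas with \emph{site disorder}, a standard model for hopping conduction in doped crystals. Its equilibrium measures are Bernoulli measures with random, site-dependent parameters. For i.i.d.\ disorder and $d\geq3$, Faggionato--Martinelli \cite{FM} proved that $D$ is continuous on $(0,1)$, and they derived \eqref{eq:hydro} assuming continuity up to the endpoints and uniqueness of weak solutions. Quastel \cite{Q2} derived \eqref{eq:hydro} in all dimensions without these assumptions. He proved that $D$ is continuous on $[0,1]$ and that
\begin{equation}\label{eq:holder}
|D(m_1)-D(m_2)|^2\leq \frac{C\,|m_1-m_2|}{m_1(1-m_1)}.
\end{equation}

Mourragui--Orlandi \cite[Section 2.2]{MO} record the expectation that $D$ is smooth, and their work on the boundary-driven model takes Lipschitz continuity of $D$ as a standing hypothesis. As far as we know, \eqref{eq:holder} has not been improved in any dimension. We show that $D$ is smooth on all of $[0,1]$, in every dimension.

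The rest of this section contains the statements and an outline of the proof. Section \ref{sec:pre} reduces the problem to finite volume and collects the tools. The main result is proved in Section \ref{sec:main}. The proofs of a corollary and of three lemmas from Section \ref{sec:pre} are in the Appendix.

\medskip
\textbf{Notations.} A bond is a pair $b=(x,x+e_i)$, where $e_1,\dots,e_d$ are the unit vectors of $\Z^d$. The shift by $x$ is denoted by $\tau_x$, and $T_{xy}$ is the operator that exchanges the occupation variables at $x$ and $y$. The constants $C,c>0$ depend only on $d$ and on the number $M$ below, and $\gamma$ denotes an absolute constant. All three may vary between occurrences. We write $a\asymp a'$ if $ca\leq a'\leq Ca$.

\subsection{Statement of main results}

Let $d\geq1$ and $M\geq1$. Let $\al=(\al_x)_{x\in\Z^d}$ be a stationary random field with $|\al_x|\leq M$, and let $\E$ be the expectation over $\al$. For $\lambda\in\R$, let $\mu$ be the product measure on configurations $\eta\in\{0,1\}^{\Z^d}$ with
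\[
p_x:=\mu[\eta_x]=\frac{e^{\al_x+\lambda}}{1+e^{\al_x+\lambda}}.
\]
The density $m=\E p_0\in(0,1)$ determines $\lambda$. The compressibility is $\chi(m)=\E[p_0(1-p_0)]$.

The occupation variables at $x$ and $x+e_i$ are exchanged at rate $\tau_xc_i(\al,\eta)$. We assume that $c_i$ is measurable, depends only on $(\al_y,\eta_y)$ for $|y|\leq M$, and satisfies $M^{-1}\leq c_i\leq M$. The diffusion matrix is the symmetric matrix defined by
\begin{equation}\label{eq:D}
\beta\cdot D(m)\beta=\frac1{2\chi(m)}\inf_g\sum_{i=1}^d\E\,\mu\Big[c_i\Big(\beta_i(\eta_{e_i}-\eta_0)+\sum_{x\in\Z^d}(T_{0e_i}-1)\tau_xg\Big)^2\Big]
\end{equation}
for $\beta\in\R^d$. The infimum is over bounded measurable local functions $g(\al,\eta)$. This is the matrix of \cite{FM,MO}, and for constant $c_i$ it is that of \cite[(2.12)]{Q2}. Detailed balance is needed to relate \eqref{eq:D} to the dynamics, but it plays no role in our proof.

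\begin{thm}[Main result]\label{thm:main}
For every $d\geq1$, the matrix $D$ extends to a $C^\infty$ function on $[0,1]$. Moreover, there are an absolute constant $\sigma$ and a constant $C=C(d,M)$ such that
\[
\sup_{0\leq m\leq1}|D^{(k)}(m)|\leq C^{k+1}(k!)^\sigma\qquad\text{for all }k\geq0.
\]
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(i)] In particular, the Lipschitz hypothesis of \cite{MO} always holds. Also, $D$ has asymptotic expansions to all orders in integer powers of $m$ at $m=0$, and of $1-m$ at $m=1$.
\item[(ii)] The derivative bounds are proved in finite volume for each fixed field $\al$. Stationarity is only used to identify the infinite-volume limit.
\item[(iii)] We have not optimized $\sigma$. The proof does not give $\sigma=1$, and we do not know whether $D$ is analytic.
\end{itemize}
\end{rmk}

\begin{cor}[Smooth hydrodynamic profiles]\label{cor:pde}
In the setting of \cite[Theorem 1]{Q2}, the limiting density profile belongs to $C^\infty((0,\infty)\times\T^d)$ and solves \eqref{eq:hydro} classically there.
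\end{cor}

\subsection{Outline of the argument}

As in \cite{LOV,Be}, we expand functions of $\eta$ in orthogonal polynomials. Let $\cN$ be the operator that measures the degree, and let $A$ be the gradient with respect to exchanges. Each derivative in the density costs a fixed number of powers of $\cN$. We therefore need to solve the Euler--Lagrange equation of \eqref{eq:D} in spaces weighted by powers of $\cN$. Such weighted estimates go back to Landim--Yau \cite{LY}.

Without disorder, $A$ lowers the degree by exactly one. Then $\cN^jAu$ is again a gradient and can be used as a test function. With disorder, $A$ has an additional term that lowers the degree by two; see \eqref{eq:deltaphi}. Our key estimate, Proposition \ref{prop:key}, says that $\cN Au$ is still a gradient up to an error of size $\eps\cN+C\eps^{-\gamma}$ relative to $Au$.

It helps to think of a polynomial of degree $n$ as a state of $n$ dual particles. The additional term acts when two of them meet. In dimensions one and two such meetings are recurrent, so one cannot expect to bound them by the Dirichlet form. Meetings of \emph{four} particles are transient in every dimension, and we prove a Hardy inequality that bounds them by $\cN^{1/d}$ relative to $Au$. We then make a small correction to $\cN$, after which only meetings of four particles contribute. This suffices for $d\geq2$.

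For $d=1$ the Hardy inequality gives an error of order $\cN$ with a large constant. We make the constant small by a second correction, which is built from conditional expectations on long intervals.

\section{Preliminaries}\label{sec:pre}

\subsection{Polynomials and weighted norms}

Fix the field $\al$. We parametrize $\lambda$ by $s\in(0,1)$ or by $\theta\in(0,\pi/2)$, and set
\[
s=\frac{e^\lambda}{1+e^\lambda}=\sin^2\theta,\qquad h=\sin\theta\cos\theta,\qquad \ell_x=1-s+se^{\al_x}.
\]
Under $\mu$, the variable $\xi_x:=(\eta_x-s)/h$ has mean and standard deviation
\[
q_x=\frac{h(e^{\al_x}-1)}{\ell_x},\qquad v_x=\frac{e^{\al_x/2}}{\ell_x}.
\]
As functions of $\theta$, the quantities $p_x,q_x,v_x^{\pm1},\ell_x^{\pm1}$ are holomorphic and bounded by $C$ in a strip $|\operatorname{Im}\theta|<c$. For real $\theta$ they are uniformly Lipschitz in $\al_x$. This is why our estimates are uniform up to the endpoints.

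Let $\cP$ be the space of real local functions of $\eta$, with the inner product and norm of $L^2(\mu)$. We identify it with the space of polynomials in $\xi$ of degree at most one in each variable. Let $\cP_B$ be the subspace of functions of the variables in $B$. An operator \emph{acts on $B$} if it is the tensor product of an operator on $\cP_B$ with the identity. Operators that act on disjoint sets commute.

Put $\phi_x=(\xi_x-q_x)/v_x$. The products $\phi_S=\prod_{x\in S}\phi_x$ form an orthonormal basis of $\cP$. We write
\[
\partial_x=\frac{\partial}{\partial\xi_x},\qquad\partial_U=\prod_{x\in U}\partial_x,\qquad n_x=(\xi_x-q_x)\partial_x,\qquad\cN_B=\sum_{x\in B}n_x,
\]
and $\cN=\cN_{\Z^d}$. Thus $n_x$ is an orthogonal projection and $\cN\phi_S=|S|\phi_S$. We call $|S|$ the \emph{degree} of $\phi_S$. Since $v_x\asymp1$,
\begin{equation}\label{eq:binom}
\sum_{U\subset B,\,|U|=k}\|\partial_Uf\|^2\asymp\Big\langle f,\binom{\cN_B}{k}f\Big\rangle,\qquad 1\leq k\leq4.
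\end{equation}

For $x\neq y$, write $u=u_0+u_x\xi_x+u_y\xi_y+u_{xy}\xi_x\xi_y$ with coefficients independent of $\xi_x,\xi_y$, and define $\de_{xy}u:=u_x-u_y$. Comparing coefficients gives, for distinct $x,y,z$,
\begin{equation}\label{eq:ident}
T_{xy}-1=(\xi_y-\xi_x)\de_{xy},\qquad
\partial_x=T_{xy}\partial_y+\de_{xy},\qquad
\de_{xz}=T_{yz}\de_{xy}+T_{xy}\de_{yz}.
\end{equation}
In the orthonormal basis, $\de_{xy}1=0$ and
\begin{equation}\label{eq:deltaphi}
\de_{xy}\phi_x=\frac1{v_x},\qquad\de_{xy}\phi_y=-\frac1{v_y},\qquad\de_{xy}(\phi_x\phi_y)=\frac{q_x-q_y}{v_xv_y}.
\end{equation}
The operators $\partial_x$, $\xi_x\partial_x$, $T_{xy}$ and $\de_{xy}$ have norm at most $C$. With $U_x=\{x,x+e_1,x+2e_1,x+3e_1\}$, we define
\[
Au=(\de_bu)_{b\text{ a bond}},\qquad A_4u=(\partial_{U_x}u)_{x\in\Z^d},\qquad\cE_B(u)=\sum_{b\subset B}\|\de_bu\|^2.
\]
Families of functions carry the $\ell^2$ sum of the norms, and operators on $\cP$ act on them componentwise.

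For a positive sequence $\om$, let $\|f\|_\om=\|\om(\cN)f\|$. We call $\om$ \emph{$a$-admissible} if $a^{-1}\leq\om(n+1)/\om(n)\leq a$ for all $n$. If $\om$ is $4$-admissible, then an operator $\Gamma$ that acts on at most $C$ sites has norm at most $C\|\Gamma\|$ with respect to $\|\cdot\|_\om$. We mostly use the norms
\[
\|f\|_j:=\|(t+\cN)^jf\|,\qquad j\in\Z,
\]
where $t\geq1$ is a parameter. The weight is $2$-admissible when $t\geq2|j|$.

\begin{lm}\label{lm:weights}
Let $w\geq1$ be an integer and $t\geq2(|j|+1)w$.
\begin{itemize}
\item[(a)] Suppose that $X$ changes the degree by at most $w$, and that $|\inn{g,Xf}|\leq a\|\cN^{1/2}g\|\|\cN^{1/2}f\|$ for all $f,g$. Then $\|Xf\|_j\leq Ca\|f\|_{j+1}$.
\item[(b)] Suppose that $\Gamma,\Gamma_1,\Gamma_2,\dots$ act on a set $B$ with $|B|\leq w$, and that $\|\Gamma u\|^2\leq\sum_i\|\Gamma_iu\|^2$ on $\cP_\Lambda$ for some set $\Lambda$. Then $\|\Gamma u\|_j^2\leq C\sum_i\|\Gamma_iu\|_j^2$ on $\cP_\Lambda$.
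\end{itemize}
\end{lm}

\begin{proof}
The weights vary by a bounded factor over $3w$ consecutive degrees. For (a), group the degrees into intervals of length $w$. Then $X$ is block tridiagonal, and its blocks near degree $n$ have norm at most $Ca(t+n)$. For (b), decompose $u$ into eigenfunctions of $\cN_{B^c}$, which commutes with all the operators involved.
\end{proof}

\subsection{Reduction to finite volume}

Fix a unit vector $\beta$ and let $\Lambda=\{1,\dots,L\}^d$. Let $\cB$ be the set of bonds that meet $\Lambda$. It contains $V_L=(L+1)L^{d-1}$ bonds in each direction. For a bond $b=(x,y)$ in direction $e_i$, put $\beta_b=\beta_i$ and
\[
\kappa_b=\frac{e^{\al_x}\,(\tau_xc_i)|_{\eta_x=1,\eta_y=0}+e^{\al_y}\,(\tau_xc_i)|_{\eta_x=0,\eta_y=1}}{\ell_x\ell_y}.
\]
Then $c\leq\kappa_b\leq C$. Define
\begin{equation}\label{eq:aL}
a_L(s)=\frac1{V_L}\min_{u\in\cP_\Lambda}\sum_{b\in\cB}\mu\big[\kappa_b(\beta_b+\de_bu)^2\big].
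\end{equation}
The density is $m(s)=\E[se^{\al_0}/\ell_0]$, and $m'(s)=\E v_0^2\asymp1$.

\begin{lm}\label{lm:finite}
For $0<s<1$, we have $\lim_{L\to\infty}\E a_L(s)=2m'(s)\,\beta\cdot D(m(s))\beta$.
\end{lm}

\begin{proof}
Replace $g$ by $hg$ in \eqref{eq:D}, use the first identity in \eqref{eq:ident}, and integrate out $\eta_0,\eta_{e_i}$. Since $\chi=h^2m'(s)$, the claimed limit equals
\[
a(s):=\inf_g\sum_{i=1}^d\E\,\mu\Big[\kappa_{(0,e_i)}\Big(\beta_i+\sum_x\de_{0e_i}\tau_xg\Big)^2\Big].
\]
Given $g$, test \eqref{eq:aL} with the sum of those translates $\tau_xg$ whose support lies in $\Lambda$. Only $O(L^{d-1})$ bonds are affected by the missing translates, so $\limsup\E a_L\leq a$.

Conversely, let $u$ be the minimizer of \eqref{eq:aL} with mean zero. It is a bounded measurable local function of $(\al,\eta)$. For $g=u/V_L$, the function $\beta_i+\sum_x\de_{0e_i}\tau_xg$ is the average of the $V_L$ functions $\tau_{-x}(\beta_b+\de_bu)$ with $b=(x,x+e_i)\in\cB$. Jensen's inequality and stationarity give $a\leq\E a_L$.
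\end{proof}

\subsection{Three inequalities}

The lemmas in this subsection are proved in the Appendix. The first is a weighted form of the moving particle lemma of Quastel and Yau; see \cite{Q3} and \cite[Section 5]{Q2}.

\begin{lm}[Moving particles]\label{lm:move}
Let $\om$ be $4$-admissible and let $x_0,\dots,x_n$ be distinct sites. Then
\[
\|\de_{x_0x_n}u\|_\om\leq C\sum_{i=1}^n\|\de_{x_{i-1}x_i}u\|_\om,\qquad u\in\cP.
\]
\end{lm}

\begin{lm}[Hardy inequality]\label{lm:hardy}
Let $\om$ be $2$-admissible. Then
\[
\|A_4u\|_\om\leq C\|(1+\cN)^{1/d}Au\|_\om,\qquad u\in\cP.
\]
\end{lm}

For a finite set $B$, let $P_B$ be the orthogonal projection onto the functions that are symmetric in the variables of $B$. It is the conditional expectation given $\sum_{x\in B}\eta_x$ and the configuration outside $B$. Let $\cS_B$ be the space of functions that are symmetric and of degree at most three in the variables of $B$. Part (i) below is Caputo's spectral gap estimate \cite{C1,C2} in our notation.

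\begin{lm}[Symmetric functions]\label{lm:sym}
Let $B$ be finite and let $U,U'\subset B$ have four elements.
\begin{itemize}
\item[(i)] We have $\|(1-P_B)f\|^2\leq C|B|^{-1}\sum_{x\neq y\in B}\|\de_{xy}f\|^2$. If $B$ is connected, the right-hand side is at most $C|B|^2\cE_B(f)$.
\item[(ii)] If $g=P_Bg$, then $\|\partial_{U'}g\|\asymp\|\partial_Ug\|$ and
\[
\|\partial_Ug\|\leq C|B|^{-2}\|\cN_B^2g\|,\qquad\operatorname{dist}(g,\cS_B)\leq C|B|^6\|\partial_Ug\|.
\]
\item[(iii)] If $B$ is connected, then $\operatorname{dist}(f,\cS_B)\leq C|B|^7\big(\|\partial_Uf\|+\cE_B(f)^{1/2}\big)$.
\end{itemize}
\end{lm}

\subsection{A corrected derivative}

The derivative $\partial_x$ does not preserve symmetry. We repair this up to degree three. Let $R\geq2$ be an integer and $I_x=\{x+ie_1:0\leq i\leq R+1\}$. Let $\pi_x$ be the spectral projection onto $\cN_{I_x\setminus\{x\}}\leq2$. Define
\begin{equation}\label{eq:K}
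O_x=\frac1R\sum_{\substack{y=x+ie_1\\1\leq i\leq R}}\big(1+(\xi_y-q_x)\partial_{y+e_1}\big)\partial_y\,\pi_x,
\qquad K_x=\partial_x+n_xO_x.
\end{equation}
The operator $O_x$ acts on $I_x\setminus\{x\}$. Both $O_x$ and $K_x$ lower the degree by one or two, and both preserve $\cP_\Lambda$.

\begin{lm}\label{lm:K}
We have $\|O_x\|\leq CR^{-1/2}$. If $I_x\subset B$, then $K_x\cS_B\subset\cS_B$.
\end{lm}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:binom},
\[
\|O_xf\|\leq \frac CR\sum_y\|\partial_y\pi_xf\|\leq CR^{-1/2}\|\cN_{I_x\setminus\{x\}}^{1/2}\pi_xf\|\leq CR^{-1/2}\|f\|.
\]
For the second claim, let $\zeta$ be a formal variable and $G=\prod_{y\in B}(1+\zeta\xi_y)$. The coefficients of $1,\zeta,\zeta^2,\zeta^3$ in $G$ span $\cS_B\cap\cP_B$. Put
\[
\zeta_y=\frac{\zeta}{1+\zeta\xi_y},\qquad\zeta_*=\frac\zeta{1+\zeta q_x}.
\]
Then $\partial_UG=G\prod_{y\in U}\zeta_y$, and $\zeta_*=\zeta_y+(\xi_y-q_x)\zeta_y\zeta_*$ for every $y\in B$. Apply the last identity at $x$ and then at $y$, and use $\zeta_*\equiv\zeta_{y+e_1}\pmod{\zeta^2}$. This gives
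\[
\zeta_*\equiv\zeta_x+(\xi_x-q_x)\zeta_x\big(1+(\xi_y-q_x)\zeta_{y+e_1}\big)\zeta_y\pmod{\zeta^4}.
\]
Also $\pi_x\partial_xG\equiv\partial_xG\pmod{\zeta^4}$. Hence $K_xG\equiv\zeta_*G\pmod{\zeta^4}$. Since $\zeta_*$ does not involve $\xi$, the claim follows.
\end{proof}

We will also use the following bound. If each operator $O_x'$ commutes with $n_x$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:form}
\Big|\Big\langle g,\sum_xn_xO_x'f\Big\rangle\Big|\leq\sup_x\|O_x'\|\;\|\cN^{1/2}g\|\,\|\cN^{1/2}f\|.
\end{equation}

\section{Proof of the main result}\label{sec:main}

All estimates in this section are uniform in $L$, $\theta$ and $\al$.

\subsection{The key estimate}

\begin{prop}[Key estimate]\label{prop:key}
For every $0<\eps<1$ there are a number $t$ with $4\eps^{-2}\leq t\leq C\eps^{-\gamma}$ and a linear map $Z:\cP_\Lambda\to\cP_\Lambda$ such that
\[
\|AZu-\cN Au\|_j\leq\eps\|Au\|_{j+1}
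\]
for all $u\in\cP_\Lambda$ and all integers $j$ with $|j|\leq1/\eps$.
\end{prop}

We first show that this implies Theorem \ref{thm:main}. Let $\cP^0_\Lambda$ be the space of mean-zero functions in $\cP_\Lambda$. Note that
\begin{equation}\label{eq:outside}
\partial_xu=\de_{xy}u\qquad\text{for }u\in\cP_\Lambda,\ y\notin\Lambda,\ x\neq y.
\end{equation}
Together with Lemma \ref{lm:move}, this shows that $A$ is injective on $\cP_\Lambda^0$.

Let $\hat A=(A,A_4)$, restricted to $\cP^0_\Lambda$. Its values are families indexed by bonds and sites. On such families, let $\kappa$ multiply the component of a bond $b$ by $\kappa_b$, and the components of sites by zero. Let $\hat\beta$ be the family with the constant component $\beta_b$ for $b\in\cB$ and all other components zero. Then $\|\hat\beta\|^2=V_L$, and solving the quadratic problem \eqref{eq:aL} gives
\begin{equation}\label{eq:schur}
V_La_L=\inn{\hat\beta,(\kappa-\kappa\sS\kappa)\hat\beta},\qquad\sS:=\hat A(\hat A^*\kappa\hat A)^{-1}\hat A^*.
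\end{equation}
The components $A_4u$ do not contribute to \eqref{eq:schur}. We include them so that $\sS$ satisfies a closed differential equation in $\theta$.

\begin{lm}\label{lm:S}
For every integer $J\geq1$ there is a $t$ with $4(J+2)\leq t\leq CJ^\gamma$ such that
\[
\|\sS\Phi\|_{j-1}\leq C\|\Phi\|_{j+1}\qquad\text{for all }\Phi\text{ and }0\leq j\leq J.
\]
\end{lm}

\begin{proof}
Take $t$ and $Z$ from Proposition \ref{prop:key} with $\eps=c_0/J$, where $c_0=c_0(d,M)$ is small. Write $\Omega=t+\cN$. We have $\sS\Phi=\hat Au$, where
\begin{equation}\label{eq:EL}
\inn{\kappa Au,Au'}=\inn{\Phi,\hat Au'}\qquad\text{for all }u'\in\cP_\Lambda.
\end{equation}
Put $G_i=\Omega^{j-i}A(t+Z)^iu$ for $0\leq i\leq2j$. The key estimate gives $\|G_{i+1}-G_i\|\leq\eps\|G_i\|$, so $\|G_{2j}-G_0\|\leq Cc_0\|G_0\|$. Since $\kappa_b$ changes the degree by at most $C$, we also have $\|\Omega^j\kappa\Omega^{-j}-\kappa\|\leq Cj/t\leq Cc_0$.

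Choose $u'=(t+Z)^{2j}u$. If $c_0$ is small enough, the left-hand side of \eqref{eq:EL} is
\[
\inn{\Omega^j\kappa\Omega^{-j}G_0,G_{2j}}\geq c\|G_0\|^2.
\]
By Lemma \ref{lm:hardy}, the right-hand side is at most
\[
\|\Phi\|_{j+1}\|\hat Au'\|_{-j-1}\leq C\|\Phi\|_{j+1}\|Au'\|_{-j}=C\|\Phi\|_{j+1}\|G_{2j}\|.
\]
Thus $\|Au\|_j=\|G_0\|\leq C\|\Phi\|_{j+1}$. Finally, $\|\hat Au\|_{j-1}\leq C\|Au\|_j$ by Lemma \ref{lm:hardy}.
\end{proof}

We now identify every operator with its matrix in the basis $(\phi_S)$, and we denote the derivative of this matrix in $\theta$ by a dot. In this basis $\cN$, $n_x$, $\pi_x$, $\hat\beta$ and the inner product do not depend on $\theta$.

\begin{lm}\label{lm:riccati}
There is an operator $Y=Y(\theta)$ such that
\begin{equation}\label{eq:riccati}
\dot\sS=Y\sS+\sS Y^*-\sS(Y^*\kappa+\kappa Y+\dot\kappa)\sS.
\end{equation}
If $t\geq4(|j|+1)$, the $i$-th derivatives of $Y$, $Y^*$ and $\kappa$ have norm at most $C^{i+1}i!$ as maps from $\|\cdot\|_{j+1}$ to $\|\cdot\|_j$.
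\end{lm}

\begin{proof}
The coefficient of $\phi_S$ in a fixed polynomial $u(\xi)$ is $(\partial_Su)(q)\prod_{x\in S}v_x$. Its derivative in $\theta$ is the coefficient of $\phi_S$ in $\cM u$, where
\[
\cM=\sum_x\Big(\dot q_x\partial_x+\frac{\dot v_x}{v_x}n_x\Big).
\]
Each component $\Gamma$ of $\hat A$ is an operator on polynomials in $\xi$ that does not involve $\theta$. Therefore $\dot\Gamma=[\cM,\Gamma]$. Use \eqref{eq:K} with $R=2$ to write
\[
\cM=K+X,\qquad K=\sum_x\dot q_xK_x,\qquad X=\sum_xn_x\Big(\frac{\dot v_x}{v_x}-\dot q_xO_x\Big).
\]

The commutator $[K,\Gamma]$ acts on a box $B$ of bounded size around the sites of $\Gamma$. It vanishes on $\cS_B$, by Lemma \ref{lm:K} and because $\Gamma\cS_B=0$. Let $\Gamma_1,\Gamma_2,\dots$ be the components of $\hat A$ whose sites lie in $B$. By Lemma \ref{lm:sym}(iii), their common kernel is $\cS_B$. Hence there are operators $E_i$ on $\cP_B$ such that $1-\sum_iE_i\Gamma_i$ takes values in $\cS_B$. As operators on polynomials in $\xi$, they can be chosen to depend only on the shape of $B$. Then
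\[
[K,\Gamma]=\sum_i[K,\Gamma]E_i\,\Gamma_i.
\]
Let $Y_0$ be the block matrix with the entries $[K,\Gamma]E_i$, and put $Y=Y_0+X$. We have shown that the derivative of $\hat A$ is $Y\hat A-\hat AX$. The operator $X$ preserves $\cP_\Lambda^0$, so the terms coming from $\hat AX$ cancel when we differentiate $\sS$. This proves \eqref{eq:riccati}.

Each row and column of $Y_0$ has at most $C$ nonzero blocks, and each block acts on at most $C$ sites. The matrix elements of these blocks, and those of $\dot v_x/v_x-\dot q_xO_x$, are fixed polynomials in $q,\dot q,v^{\pm1},\dot v$. Multiplication by $\eta_x$ has the matrix elements $p_x$, $hv_x$ and $1-p_x$. So all these local operators, and $\kappa_b$, are holomorphic and bounded in a strip. The stated bounds follow from Cauchy's estimates, together with \eqref{eq:form} and Lemma \ref{lm:weights}(a) for $X$ and $X^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:key}]
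Differentiate $\kappa\sS\kappa$ a total of $k$ times, using \eqref{eq:riccati}. One differentiation turns a product of $n$ factors into at most $5n$ products of at most $n+3$ factors. We thus obtain at most $15^kk!$ products of at most $3k+3$ factors. Each factor is $\sS$, or a derivative of order $i\geq0$ of $Y$, $Y^*$ or $\kappa$, and the orders add up to at most $k$.

Take $t$ from Lemma \ref{lm:S} with $J=6k+6$. Each factor costs at most two powers of $t+\cN$, and $\|\hat\beta\|_J=t^J\|\hat\beta\|$. By \eqref{eq:schur},
\begin{equation}\label{eq:theta}
\Big|\frac{d^k}{d\theta^k}a_L(\sin^2\theta)\Big|\leq C^{k+1}(k!)^2\,t^{6k+6}\leq C^{k+1}(k!)^\gamma,\qquad0<\theta<\frac\pi2.
\end{equation}

Next we return to the variable $s$. Writing \eqref{eq:aL} in terms of $\eta$ shows that $a_L$ is a rational function of $s$. It is bounded on $(0,1)$, so it has no pole in $[0,1]$. Thus $a_L(\sin^2\theta)$ is a smooth, even, $\pi$-periodic function on $\R$, and \eqref{eq:theta} holds for all $\theta$. Its Fourier series satisfies
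\[
a_L(\sin^2\theta)=\sum_{n\geq0}\hat a_n\cos2n\theta,\qquad|\hat a_n|\leq C^{k+1}(k!)^\gamma n^{-k}\quad(n\geq1,\ k\geq0).
\]
The function $\cos2n\theta$ is a polynomial in $s$ of degree $n$ that is bounded by one on $[0,1]$. By Markov's inequality, its $k$-th derivative in $s$ is bounded by $2^kn^{2k}$ there. Using the bound on $\hat a_n$ with $2k+2$ in place of $k$, we get
\[
\sup_{0\leq s\leq1}|a_L^{(k)}(s)|\leq C^{k+1}(k!)^\sigma
\]
with an absolute constant $\sigma\geq1$.

These bounds pass to $\E a_L$. By Lemma \ref{lm:finite} and the Arzel\`a--Ascoli theorem, they pass to $2m'(s)\,\beta\cdot D(m(s))\beta$. The function $m(s)$ is holomorphic and bounded in a neighborhood of $[0,1]$ that depends only on $M$. It maps $[0,1]$ onto itself with $m'\geq c$. Gevrey bounds are preserved under multiplication by, and composition with, analytic functions. Hence they hold for $m\mapsto\beta\cdot D(m)\beta$, and polarization completes the proof.
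\end{proof}

It remains to prove Proposition \ref{prop:key}.

\subsection{The first correction and the case $d\geq2$}

For any $Z$ we have
\begin{equation}\label{eq:split}
AZu-\cN Au=(Z-\cN)Au+(\Gamma_bu)_b,\qquad\Gamma_b:=[\de_b,Z].
\end{equation}
In our constructions $\Gamma_b$ acts on a finite set $B_b$. We will take $t\geq4\eps^{-2}\max_b|B_b|$, so that Lemma \ref{lm:weights} applies with $w=\max_b|B_b|$ for all $|j|\leq1/\eps$.

Write $\cN=\sum_x(\xi_x\partial_x-q_x\partial_x)$. The first part is harmless, since $[\de_{xy},\xi_x\partial_x+\xi_y\partial_y]=\de_{xy}$. In the second part we replace $\partial_x$ by $K_x$. This gives
\[
Z_0:=\sum_x(\xi_x\partial_x-q_xK_x)=\cN-\sum_xq_xn_xO_x.
\]
The operator $Z_0$ preserves $\cP_\Lambda$. By Lemma \ref{lm:K}, \eqref{eq:form} and Lemma \ref{lm:weights}(a),
\begin{equation}\label{eq:Z0}
\|(Z_0-\cN)f\|_j\leq CR^{-1/2}\|f\|_{j+1}.
\end{equation}

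\begin{proof}[Proof of Proposition \ref{prop:key} for $d\geq2$]
Take $Z=Z_0$. For $b=(x,y)$, let $B_b$ be the union of the segments $I_z$ that meet $b$. This set is connected, contains $U_x$, and has at most $4R+6$ sites. The operator $\Gamma_b$ acts on $B_b$ and has norm at most $CR$. By Lemma \ref{lm:K}, it vanishes on $\cS_{B_b}$. Lemma \ref{lm:sym}(iii) therefore gives
\[
\|\Gamma_bu\|^2\leq CR^\gamma\big(\|\partial_{U_x}u\|^2+\cE_{B_b}(u)\big).
\]
Apply Lemma \ref{lm:weights}(b), sum over $b$, and use Lemma \ref{lm:hardy}. Since $(1+\cN)^{1/d}\leq t^{-1/2}(t+\cN)$ for $d\geq2$, we obtain from \eqref{eq:split} and \eqref{eq:Z0} that
\[
\|AZu-\cN Au\|_j\leq C\big(R^{-1/2}+R^\gamma t^{-1/2}\big)\|Au\|_{j+1}.
\]
Choose first $R$ and then $t$ so that the prefactor is at most $\eps$. Both can be taken to be at most $C\eps^{-\gamma}$.
\end{proof}

\subsection{The second correction}

Let $d=1$ and let $r\geq4R$ be an integer. Below, $Q$ always denotes an interval of $r$ sites. Define
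\[
K_Q=\sum_{z:\,I_z\subset Q}q_zK_z,\qquad W_Q=(1-P_Q)K_QP_Q.
\]
Both operators act on $Q$ and have norm at most $Cr$. The next lemma improves this bound for $W_Q$.

\begin{lm}\label{lm:W1}
Let $g$ be symmetric in the variables of a finite set $B\supset Q$, and let $U\subset B$ have four elements. Then, for all distinct $x,y\in B$,
\[
\|\de_{xy}K_Qg\|\leq CR^\gamma\|\partial_Ug\|,\qquad\|W_Qg\|\leq CR^\gamma r^{1/2}\|\partial_Ug\|.
\]
\end{lm}

\begin{proof}
If $I_z$ does not meet $\{x,y\}$, then $\de_{xy}K_zg=K_z\de_{xy}g=0$. There are at most $2R+4$ other values of $z$. For each of them put $B'=I_z\cup\{x,y\}$. By Lemma \ref{lm:K}, the bounded operator $\de_{xy}K_z$ vanishes on $\cS_{B'}$. Since $g$ is symmetric in $B'$ and $|B'|\leq R+4$, Lemma \ref{lm:sym}(ii) gives $\|\de_{xy}K_zg\|\leq CR^6\|\partial_Ug\|$. This proves the first bound. The second follows from the first by Lemma \ref{lm:sym}(i) on $Q$.
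\end{proof}

We also need $W_Q$ to be small compared with $\cN_Q$.

\begin{lm}\label{lm:W2}
For all $f,g\in\cP$,
\[
|\inn{g,W_Qf}|\leq CR^\gamma r^{-1/6}\|\cN_Q^{1/2}g\|\,\|\cN_Q^{1/2}f\|.
\]
\end{lm}

\begin{proof}
Both $W_Q$ and $W_Q^*$ vanish on the kernel of $\cN_Q$. We may therefore assume that $\|f\|\leq\|\cN_Q^{1/2}f\|$ and $\|g\|\leq\|\cN_Q^{1/2}g\|$. By Lemmas \ref{lm:W1} and \ref{lm:sym}(ii),
\begin{equation}\label{eq:W}
\|W_Qf\|\leq CR^\gamma r^{-3/2}\|\cN_Q^2P_Qf\|\leq CR^\gamma r^{1/2}\|f\|.
\end{equation}

Consider $H=r^{-1}\sum_{x\neq y\in Q}\de_{xy}^*\de_{xy}$. Its kernel is the range of $P_Q$. By Lemma \ref{lm:sym}(i), the rest of its spectrum lies in $[c,Cr]$. By \eqref{eq:deltaphi}, it changes $\cN_Q$ by at most one. Let $n=\lceil r^{2/3}\rceil$, and let $\psi$ be the Chebyshev polynomial of degree $n$ for the interval $[c,Cr]$, normalized by $\psi(0)=1$. Then $\tilde P=\psi(H)$ changes $\cN_Q$ by at most $n$, and
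\[
\|P_Q-\tilde P\|\leq2e^{-cn/\sqrt r}\leq Cr^{-2}.
\]

Write $f=f_1+f_2$, where $f_1$ is the part of $f$ with $\cN_Q\leq5n$. Replacing $P_Q$ by $\tilde P$ shows that $\|\cN_Q^2P_Qf_1\|\leq Cn^2\|f\|$. So \eqref{eq:W} gives $\|W_Qf_1\|\leq CR^\gamma r^{-1/6}\|f\|$.

For $f_2$ we use $\tilde W=(1-\tilde P)K_Q\tilde P$, which satisfies $\|W_Q-\tilde W\|\leq C/r$. It changes $\cN_Q$ by at most $2n+2\leq4n$, so $\tilde Wf_2$ lies in the subspace $\cN_Q>n$. Hence
\[
|\inn{g,\tilde Wf_2}|\leq\|\tilde W\|\,n^{-1}\|\cN_Q^{1/2}g\|\,\|\cN_Q^{1/2}f\|.
\]
By \eqref{eq:W}, $\|\tilde W\|n^{-1}\leq CR^\gamma r^{-1/6}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key} for $d=1$}

Each segment $I_z$ lies in exactly $r':=r-R-1\geq r/2$ intervals $Q$. We take
\[
Z=Z_0+\frac1{r'}\sum_{Q\subset\Lambda}W_Q,
\]
which preserves $\cP_\Lambda$. Since $\sum_Q\cN_Q\leq r\cN$, Lemmas \ref{lm:W2} and \ref{lm:weights}(a) together with \eqref{eq:Z0} give
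\begin{equation}\label{eq:Z}
\|(Z-\cN)f\|_j\leq C\big(R^{-1/2}+R^\gamma r^{-1/6}\big)\|f\|_{j+1}.
\end{equation}

For $b=(x,x+1)$, let $B=B_b$ be the interval of sites within distance $r$ of $b$. The commutator $\Gamma_b=[\de_b,Z]$ acts on $B$ and has norm at most $Cr$. We claim that
\begin{equation}\label{eq:claim}
\|\Gamma_bu\|\leq CR^\gamma r^{-1/2}\|\partial_{U_x}u\|+Cr^\gamma\cE_B(u)^{1/2},\qquad u\in\cP_\Lambda.
\end{equation}

\emph{Case 1: $B\subset\Lambda$.} Let $g=P_Bu$. Then $\de_bg=0$, and $\de_bK_zg=0$ unless $I_z$ meets $b$. If $I_z$ meets $b$, then all $r'$ intervals $Q\supset I_z$ meet $b$ and lie in $B$. Therefore
\[
\Gamma_bg=\frac1{r'}\sum_{Q\cap b\neq\emptyset}\de_b(W_Q-K_Q)g.
\]
The function $(W_Q-K_Q)g=-P_QK_Qg$ is symmetric in $Q$, so the terms with $b\subset Q$ vanish. Only the two intervals that contain exactly one site of $b$ remain. Lemma \ref{lm:W1} then gives
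\[
\|\Gamma_bg\|\leq CR^\gamma r^{-1/2}\|\partial_{U_x}g\|.
\]
By Lemma \ref{lm:sym}(i), $\|u-g\|\leq Cr\,\cE_B(u)^{1/2}$. Replacing $g$ by $u$ on both sides yields \eqref{eq:claim}.

\emph{Case 2: $B$ contains a site $y\notin\Lambda$.} The operator $\Gamma_b$ vanishes on the kernel of $\cN_B$, so $\|\Gamma_bu\|\leq Cr\|\cN_B^{1/2}u\|$. By \eqref{eq:binom}, \eqref{eq:outside} and Lemma \ref{lm:move},
\[
\|\cN_B^{1/2}u\|^2\leq C\sum_{z\in B\setminus\{y\}}\|\de_{zy}u\|^2\leq Cr^2\cE_B(u).
\]
This proves \eqref{eq:claim} in the second case.

Now square \eqref{eq:claim}, apply Lemma \ref{lm:weights}(b), and sum over $b$. We have $\|A_4u\|_j\leq C\|Au\|_{j+1}$ by Lemma \ref{lm:hardy}, and $\|Au\|_j\leq t^{-1}\|Au\|_{j+1}$. With \eqref{eq:split} and \eqref{eq:Z}, this gives
\[
\|AZu-\cN Au\|_j\leq C\big(R^{-1/2}+R^\gamma r^{-1/6}+r^\gamma t^{-1}\big)\|Au\|_{j+1}.
\]
Choose $R$, then $r$, then $t$ so that the prefactor is at most $\eps$. Each can be taken to be at most $C\eps^{-\gamma}$. This proves Proposition \ref{prop:key}, and with it Theorem \ref{thm:main}. \qed

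\appendix

\section{Proof of Corollary \ref{cor:pde} on hydrodynamic profiles}

By \cite[Section 2]{Q2}, the matrix $D$ is uniformly elliptic, and the profile is a weak solution of \eqref{eq:hydro} with values in $[0,1]$ and square-integrable gradient. View \eqref{eq:hydro} as a linear equation with the coefficients $D(m)$. The De Giorgi--Nash theorem shows that $m$ is H\"older continuous at positive times, and hence so is $D(m)$. Schauder theory for equations in divergence form then shows that $\nabla m$ is H\"older continuous. By Theorem \ref{thm:main}, the equation can now be written in nondivergence form with H\"older continuous coefficients. Iterating the Schauder estimates gives smoothness. See \cite[Chapters III and IV]{LSU} for the linear theory. \qed

\section{Proof of Lemma \ref{lm:move} on moving particles}

Like Quastel and Yau, we order the sites of the path by the value of the field. If $\al_x=\al_y$, then $T_{xy}$ exchanges $\phi_x$ and $\phi_y$, so it is an isometry for $\|\cdot\|_\om$. In general, $T_{xy}$ differs from that exchange by an operator on two sites of norm at most $C|\al_x-\al_y|$. So its norm with respect to $\|\cdot\|_\om$ is at most $e^{C|\al_x-\al_y|}$. For $i<j<k$, the last identity in \eqref{eq:ident} now gives
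\[
\|\de_{x_ix_k}u\|_\om\leq e^{C|\al_{x_j}-\al_{x_k}|}\|\de_{x_ix_j}u\|_\om+e^{C|\al_{x_i}-\al_{x_j}|}\|\de_{x_jx_k}u\|_\om.
\]

Start from the index interval $[0,n]$. Split each interval $[i,k]$ at an interior index $j$ for which $\al_{x_j}$ is maximal, until all intervals have length one. Each unit interval is reached through exactly one chain of intervals. At each step of the chain one endpoint moves, and the cost in the exponent is $C$ times the change of the field at that endpoint. The field values at the successive splitting points are nonincreasing. So the changes at the left endpoint add up to at most $4M$, namely $2M$ for the first move and $2M$ for all later moves together. The same holds at the right endpoint. Hence each $\|\de_{x_{i-1}x_i}u\|_\om$ appears with a coefficient of at most $e^{8CM}$. \qed

\section{Proof of the Hardy inequality in Lemma \ref{lm:hardy}}

We first show that, for every $4$-admissible $\om$ and every integer $\rho_0\geq1$,
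\begin{equation}\label{eq:hardy0}
\|A_4u\|_\om^2\leq C\rho_0^2\|Au\|_\om^2+C\rho_0^{2-3d}\|\cN^{3/2}Au\|_\om^2.
\end{equation}
If $|V|=3$ and $y,y'\notin V$ are distinct, the second identity in \eqref{eq:ident} gives
\begin{equation}\label{eq:onemove}
\|\partial_y\partial_Vu\|_\om\leq C\|\partial_{y'}\partial_Vu\|_\om+\|\de_{yy'}\partial_Vu\|_\om.
\end{equation}

For $x\in\Z^d$ and an integer $\rho\geq\rho_0$, define random points
\[
x_0=x,\qquad x_i=x+(g_1+\dots+g_i)e_1+o_i\quad(i=1,2,3).
\]
Here the $g_i$ are uniform among the integers in $[\rho,2\rho)$, the $o_i$ are uniform in $\{0\}\times\{0,\dots,\rho_0-1\}^{d-1}$, and all are independent. Let $\Theta(\rho)$ be the sum over $x$ of the expectation of $\|\partial_{\{x_0,x_1,x_2,x_3\}}u\|_\om^2$.

For $\rho=\rho_0$, we can pass from $U_x$ to $\{x_0,\dots,x_3\}$ by at most three moves \eqref{eq:onemove}, each over a distance of at most $C\rho_0$. In each move, use $\|\de_{yy'}\partial_Vu\|_\om\leq C\|\de_{yy'}u\|_\om$ and Lemma \ref{lm:move} along a shortest lattice path, chosen covariantly in $x$. The Cauchy--Schwarz inequality and summation over $x$ give
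\begin{equation}\label{eq:first}
\|A_4u\|_\om^2\leq C\Theta(\rho_0)+C\rho_0^2\|Au\|_\om^2.
\end{equation}

Next let $k\geq2$ be an integer. Define points $x_i'$ at scale $k\rho$, with the same $o_i$ and with independent gaps $g_i'$. Move $x_3$ to $x_3'$, then $x_2$ to $x_2'$, then $x_1$ to $x_1'$. Each move is along a segment in direction $e_1$ of length at most $6k\rho$. The order of the first coordinates is preserved, so the segment avoids the set $V$ of the three resting points. By Lemma \ref{lm:move} applied to $\partial_Vu$, the square of the last term in \eqref{eq:onemove} is at most $Ck\rho\sum_b\|\partial_V\de_bu\|_\om^2$, where $b$ runs over the segment.

Fix a triple $V$ and a bond $b$. The triple determines $x$, as its point with the smallest first coordinate. The probability that the resting set equals $V$ is at most $(\rho\rho_0^{d-1})^{-2}$. Independently, the line of the moving point contains $b$ with probability at most $\rho_0^{1-d}$. Since $\sum_{|V|=3}\|\partial_Vf\|_\om^2\leq C\|\cN^{3/2}f\|_\om^2$, we obtain
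\[
\Theta(\rho)\leq C_0\Theta(k\rho)+Ck\rho^{-1}\rho_0^{3-3d}\|\cN^{3/2}Au\|_\om^2,
\]
where $C_0\geq1$ does not depend on $k$. Fix $k=\lceil2C_0\rceil$ and iterate from $\rho=\rho_0$. The error terms form a geometric series, and $\Theta(\rho)=0$ for large $\rho$ because $u$ is local. Thus $\Theta(\rho_0)\leq C\rho_0^{2-3d}\|\cN^{3/2}Au\|_\om^2$. With \eqref{eq:first}, this proves \eqref{eq:hardy0}.

Let $\Pi_n$ be the projection onto degree $n$. Apply \eqref{eq:hardy0} with the weight $l\mapsto4^{-|l-n|}$ and with $\rho_0=\lceil(n+1)^{1/d}\rceil$. This gives
\begin{align*}
\|\Pi_nA_4u\|^2&\leq C\sum_l16^{-|l-n|}(n+1)^{2/d}\Big(1+\frac l{n+1}\Big)^3\|\Pi_lAu\|^2\\
&\leq C\sum_l8^{-|l-n|}(l+1)^{2/d}\|\Pi_lAu\|^2.
\end{align*}
If $\om$ is $2$-admissible, then $\om(n)^2\leq4^{|l-n|}\om(l)^2$. Multiplying by $\om(n)^2$ and summing over $n$ proves the lemma. \qed

\section{Proof of Lemma \ref{lm:sym} on symmetric functions}

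(i) Caputo's theorem \cite[Theorem 3.2]{C2}, first proved in \cite{C1}, gives the following. Let $\nu$ be a product of Bernoulli measures on $\{0,1\}^B$ with parameters in $[a,1-a]$, $a>0$, conditioned on any value of the particle number. Then
\[
\operatorname{Var}_\nu(f)\leq\frac{C(a)}{|B|}\sum_{x\neq y\in B}\nu\big[(T_{xy}f-f)^2\big].
\]
The conditioned measures of $\mu$ do not depend on $\lambda$. Taking $\lambda=0$, we see that this inequality applies to them with $a=(1+e^M)^{-1}$. Average it with respect to $\mu$ and use
\[
\|T_{xy}f-f\|^2=\big(v_x^2+v_y^2+(q_x-q_y)^2\big)\|\de_{xy}f\|^2.
\]
This gives the first bound. If $B$ is connected, Lemma \ref{lm:move} gives $\|\de_{xy}f\|^2\leq C|B|\cE_B(f)$, and the second bound follows.

(ii) By symmetry, $\partial_{U'}g$ is obtained from $\partial_Ug$ by at most four transpositions. So their norms are comparable, and \eqref{eq:binom} gives
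\[
|B|^4\|\partial_Ug\|^2\asymp\Big\langle g,\binom{\cN_B}4g\Big\rangle.
\]
This proves the bound on $\|\partial_Ug\|$. It also shows that the part $g'$ of $g$ with $\cN_B\geq4$ satisfies $\|g'\|\leq C|B|^2\|\partial_Ug\|$.

Let $f=g-g'$, which has degree at most three in $B$. For $x,y\in B$ we have $\|f-T_{xy}f\|=\|g'-T_{xy}g'\|\leq C\|g'\|$. On the span of the $\phi_S$ with $S\subset B$ and $|S|\leq3$, the matrix of any permutation of $B$ has bounded entries, and hence norm at most $C|B|^3$. Write a permutation $\pi$ as a product of at most $|B|$ transpositions and telescope. This gives $\|f-\pi f\|\leq C|B|^4\|g'\|$. The average of $\pi f$ over all $\pi$ lies in $\cS_B$, which proves the bound on the distance.

(iii) Apply (ii) to $g=P_Bf$, and use (i) to bound $\|f-g\|$ and $\|\partial_U(f-g)\|$. \qed

\begin{thebibliography}{99}

\bibitem{Be} C.~Bernardin, Regularity of the diffusion coefficient for lattice gas reversible under Bernoulli measures, \emph{Stochastic Process. Appl.} 101 (2002), 43--68.

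\bibitem{C1} P.~Caputo, Spectral gap inequalities in product spaces with conservation laws, in \emph{Stochastic Analysis on Large Scale Interacting Systems}, Adv. Stud. Pure Math. 39 (2004), 53--88.

\bibitem{C2} P.~Caputo, On the spectral gap of the Kac walk and other binary collision processes, \emph{ALEA} 4 (2008), 205--222.

\bibitem{FM} A.~Faggionato and F.~Martinelli, Hydrodynamic limit of a disordered lattice gas, \emph{Probab. Theory Related Fields} 127 (2003), 535--608.

\bibitem{FUY} T.~Funaki, K.~Uchiyama and H.-T.~Yau, Hydrodynamic limit for lattice gas reversible under Bernoulli measures, in \emph{Nonlinear Stochastic PDEs}, IMA Vol. Math. Appl. 77, Springer, 1996, 1--40.

\bibitem{GGMN} A.~Giunti, C.~Gu, J.-C.~Mourrat and M.~Nitzschner, Smoothness of the diffusion coefficients for particle systems in continuous space, arXiv:2112.06123.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

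\bibitem{LOV} C.~Landim, S.~Olla and S.~R.~S.~Varadhan, Symmetric simple exclusion process: regularity of the self-diffusion coefficient, \emph{Comm. Math. Phys.} 224 (2001), 307--321.

\bibitem{LY} C.~Landim and H.-T.~Yau, Fluctuation-dissipation equation of asymmetric simple exclusion processes, \emph{Probab. Theory Related Fields} 108 (1997), 321--356.

\bibitem{MO} M.~Mourragui and E.~Orlandi, Lattice gas model in random medium and open boundaries: hydrodynamic and relaxation to the steady state, arXiv:0811.2121.

\bibitem{N1} Y.~Nagahata, Regularity of the diffusion coefficient matrix for generalized exclusion process, \emph{Stochastic Process. Appl.} 116 (2006), 957--982.

\bibitem{N2} Y.~Nagahata, Regularity of the diffusion coefficient matrix for lattice gas reversible under Gibbs measures with mixing condition, \emph{Comm. Math. Phys.} 273 (2007), 637--650.

\bibitem{Q1} J.~Quastel, Diffusion of color in the simple exclusion process, \emph{Comm. Pure Appl. Math.} 45 (1992), 623--679.

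\bibitem{Q3} J.~Quastel, Comparison inequality and two block estimate for inhomogeneous Bernoulli measures, arXiv:math/0303132.

\bibitem{Q2} J.~Quastel, Bulk diffusion in a system with site disorder, \emph{Ann. Probab.} 34 (2006), 1990--2036.

\bibitem{V} S.~R.~S.~Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions II, in \emph{Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals}, Pitman Res. Notes Math. Ser. 283, Longman, 1993, 75--128.

\end{thebibliography}

\end{document}
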